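\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\A}{{\cal A}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\bf x}}
\begin{document}

\begin{center}
{\bf \Large Axial anomaly: the sum rule beyond perturbation theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dispersive sum rule for the axial anomaly requires that the form factors of the three point AVV function need no subtractions. So far this has been checked on Feynman diagrams and assumed for hadrons. Here it is derived from the axioms of local field theory and the short distance dimensions of the currents. The main step is a high energy bound on the vertex function at fixed photon virtualities. It is shown that the exact spectral density, integrated with a smooth cutoff $s$, reproduces the anomaly up to $O(s^{-1/2+\delta})$ for any $\delta>0$. The result holds for nonsinglet currents with arbitrary quark masses and arbitrary spacelike virtualities, and for real photons if there is a mass gap. The sum rule in the photon channel is also proved. The consequences for hadronic states and the obstacle in the singlet channel are discussed.
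\end{abstract}

\section{Introduction}

An anomaly originates at short distances, but it also restricts the spectrum of physical states. For the axial anomaly \cite{ABJ} this restriction is the sum rule
\be
\int_0^\infty \im F_1(t,p^2,p'^2)\,dt=\pi\A .\label{sr0}
\ee
Here $F_1$ is a form factor for the transition of the axial current with momentum $q$, $q^2=t$, into two photons with momenta $p,p'$, and $\A$ is the anomaly coefficient. The relation goes back to Dolgov and Zakharov \cite{DZ} and is central to Ioffe's review \cite{Ioffe}. For the triangle diagram it has been verified at arbitrary fermion mass and virtualities \cite{early,HT,general}. For massless quarks the two-loop correction to the correlator vanishes, while the three-loop one does not \cite{loops}. The massive two-loop case is discussed in \cite{PT}.

The applications in QCD \cite{IO,KOT} need (\ref{sr0}) for the exact hadronic spectral density. The Adler--Bardeen theorem \cite{AB} is not sufficient for this. It fixes the Ward identity, and to pass to (\ref{sr0}) one uses unsubtracted dispersion relations in $q^2$. A subtraction would add an unknown function of $p^2,p'^2$ to the right-hand side. The short distance operator expansion does not decide the question, because the limit $q^2\to\infty$ at fixed $p^2,p'^2$ cannot be reached with Euclidean momenta.

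For two real photons in the chiral limit the Ward identity alone determines $F_1$ \cite{DZ,CG}. In other cases, as far as we know, the absence of subtractions has been read off from diagrams or taken as a starting point \cite{Ioffe,KKOT,LPS}. The absence of nonperturbative corrections to (\ref{sr0}) has been an expectation based on 't Hooft's principle \cite{HT,KOT}.

Below the missing step is derived from general principles, together with an estimate of the high energy tail of the integral. The closest earlier results are the bounds on form factors of \emph{on-shell} particles \cite{onshell}. They rely on the orthonormality of two-particle states, which is not available for virtual photons, and we replace it by an estimate of a four point function. The wave packets and the counting of their pairs are adapted from harmonic analysis \cite{harm}. The use of the Schwarz inequality for commuting boosted operators is familiar from the bound on chaos \cite{MSS}.

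\section{The three point AVV function and the assumptions}

Let $j_\alpha$ be the electromagnetic current of quarks with charges $ee_i$, and let
$$
j_{\mu5}=\sum_i c_i\bar\psi_i\gamma_\mu\gamma_5\psi_i,\qquad \sum_i c_i=0,\qquad
j_5=\partial^\mu j_{\mu5}=2i\sum_i c_im_i\bar\psi_i\gamma_5\psi_i .
$$
The photons are external fields. For $O=j_{\mu5}$ or $O=j_5$ put
\be
T^O_{\alpha\beta}(p,p')=\int d^4x\,d^4x'\,e^{-ipx-ip'x'}
\langle T\{O(0)j_\alpha(x)j_\beta(x')\}\rangle ,\qquad q=p+p'.
\ee
Constant phases are chosen as in \cite{Ioffe}, so that the form factors are real below the cut. A momentum in place of an index denotes contraction. The vertex of $j_5$ is $D\,\varepsilon_{\alpha\beta pp'}$, and the gauge invariant vertex of $j_{\mu5}$ is
\begin{align}
T_{\mu\alpha\beta}={}&[F_1q_\mu+F_3(p-p')_\mu]\,\varepsilon_{\alpha\beta pp'}
+H\,[p^2\varepsilon_{\mu\alpha\beta p'}+p_\alpha\varepsilon_{\mu\beta pp'}]\nonumber\\
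&-H'\,[p'^2\varepsilon_{\mu\alpha\beta p}+p'_\beta\varepsilon_{\mu\alpha pp'}].\label{dec}
\end{align}
This basis is free of kinematical singularities; it differs from that of \cite{LPS} by a constant matrix. At $p^2=p'^2$ it reduces to the basis of \cite{Ioffe}, with $F_3=0$ and $F_2=2p^2H$.

Only the following three properties of the theory will be used. Masses are measured in a fixed unit, say 1 GeV.

\medskip
\noindent(A) \emph{Axioms.} The fields $j_\alpha,j_{\mu5},j_5$ satisfy the Wightman axioms \cite{SW}, with vacuum $\Omega$. Their $T$-products exist as covariant tempered operator distributions. They factorize for arguments that are ordered in time or spacelike separated.

\medskip
\noindent(B) \emph{Dimensions.} Assign the dimension $\Delta=3$ to each of these fields and put $O_E(x)=E^{-\Delta}O(x/E)$. Take a vacuum average of at most four rescaled fields, some of which may be grouped into $T$-products or their adjoints. When smeared with a fixed Schwartz function, it is $O(E^\delta)$ for $E\ge1$ and every $\delta>0$.

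\medskip
\noindent(C) \emph{Ward identities.} The decomposition (\ref{dec}) holds, and $q^\mu T_{\mu\alpha\beta}=(D-\A)\varepsilon_{\alpha\beta pp'}$. In terms of form factors,
\be
q^2F_1+K=D-\A,\qquad K=(p^2-p'^2)F_3+p^2H+p'^2H'.\label{ward}
\ee
In QCD $\A=(2\alpha/\pi)N_c\sum_i c_ie_i^2$ \cite{AB}.

\medskip
Property (B) expresses asymptotic freedom: scaling is canonical up to logarithms when all distances shrink together. Nothing is assumed about light-cone or Regge limits, factorization, confinement or chiral symmetry breaking. By the uniform boundedness principle, the bound in (B) has the form $CE^\delta\|\Phi\|$, where $\Phi$ is the test function and the Schwartz seminorm depends only on $\delta$.

We use a classical consequence of (A) \cite{vertex}. At $p^2,p'^2<0$ the form factors are analytic in the $q^2$ plane cut along $q^2\ge0$, and are continuous in the virtualities. Locally uniformly in the virtualities, they are bounded by powers of $|q^2|$ and of the inverse distance to the real axis. So dispersion relations hold with a finite but unknown number of subtractions.

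To recall the reason, the retarded function is analytic when $\im p$ and $\im p'$ lie in the forward cone. This domain contains the collinear momenta $p^0\pm p^3=iPe^{\pm\eta}$, $p'^0\pm p'^3=iP'e^{\mp\eta}$ with $|\im\eta|<\pi/2$. For them $q^2=-P^2-P'^2-2PP'\cosh2\eta$ covers the plane cut from $-(P-P')^2$ to $+\infty$. The spectral condition removes the part of the cut with $q^2<0$.

\section{The derivation of the high energy bound by splitting into wave packets}

Parametrize the photon momenta by $\xi=(\bk,u,\bk',u')$:
\be
p=(E|\bk|-u/E,\;E\bk),\qquad p'=(E|\bk'|-u'/E,\;E\bk').
\ee
Here $\bk$ and $-\bk'$ lie in a small ball around a fixed unit vector, and $u,u'$ are bounded. Then $q^2\approx4E^2$ is large, while $p^2\approx-2|\bk|u$ and $p'^2\approx-2|\bk'|u'$ stay finite.

We write $X\prec E^a$ if the integral of $X$ with any smooth compactly supported function of $\xi$ is $O(E^{a+\delta})$ for every $\delta>0$. By uniform boundedness such an estimate involves finitely many derivatives of the test function. Hence it survives multiplication by functions, and changes of variables, with uniformly bounded derivatives. By Fourier expansion it is enough to check it on products $\phi(\bk)\zeta(u)\phi'(\bk')\zeta'(u')$.

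Let $v(\xi),v'(\xi)$ be polarization vectors, bounded together with their derivatives. Put $\nu=1$ if $vp=0$ and $\nu=E$ otherwise, and define $\nu'$ similarly. We shall show that if $O$ obeys (B) with any dimension $\Delta$, then
\be
T^O_{\alpha\beta}v^\alpha v'^\beta\prec E^{\Delta-2}\,\nu\nu'.\label{bound}
\ee

Expand $v$ in a basis made of $(1,{\bf 0})$ and three vectors orthogonal to the null vector $(|\bk|,\bk)$. If $vp=0$, the first coefficient is $O(E^{-2})$. So it suffices to treat $v=v(\bk)$, with $\nu=1$ when $v^0={\bf v}\bk/|\bk|$. Define
\be
f^\alpha(x)=Z(x^0/E^2)\int d^3k\,\phi(\bk)v^\alpha(\bk)\,e^{-i|\bk|x^0+i\bk\bx},
\qquad Z(r)=\int du\,\zeta(u)e^{iur},\label{f}
\ee
and define $g$ in the same way from the primed quantities. Take a fixed smooth $h\ge0$ with support so close to the origin that its Fourier transform $\tilde h(q/E)$ has no zeros in our range of momenta. Then
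$$
S\equiv\langle T\{O_E(h)j_E(f)j_E(g)\}\rangle
=E^{2-\Delta}\int d\xi\;\phi\zeta\phi'\zeta'\,\tilde h(q/E)\,T^O_{\alpha\beta}v^\alpha v'^\beta ,
$$
and we have to prove that $S=O(E^\delta\nu\nu')$ for every $\delta$.

Introduce $L=E^\kappa$ and $\ell=L^{1/4}$ with small $\kappa>0$. The sign $\lesssim$ will mean an inequality up to a factor $CE^\delta L^N$, where $N$ may depend on $\delta$ but not on $\kappa$. A test function is called negligible if its Schwartz seminorms fall faster than any power of $E$. All seminorms below grow at most as powers of $E$, so negligible functions can be dropped.

\medskip
\emph{a) Splitting in time.} Let $\theta$ be a smooth step, equal to 0 below 1 and to 1 above 2. Multiply $f$ in turn by $\theta(x^0/L)$, by $1-\theta(x^0/L)-\theta(-x^0/L)$ and by $\theta(-x^0/\tau)-\theta(-x^0/2\tau)$. This gives
\be
f=f_++f_0+\sum_\tau f_\tau,\qquad \tau=L,2L,4L,\ldots\le E^2,
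\ee
where for the largest $\tau$ the second step function is omitted. The pieces are supported at $x^0\ge L$, $|x^0|\le2L$ and $x^0\le-\tau$, respectively. Split $g$ likewise.

The cutoffs vary slowly. Hence, up to negligible functions, every piece carries an energy greater than $1/2$. A $T$-product of currents smeared with such pieces annihilates the vacuum on its left.

In the term with $f_+$, cut $g$ smoothly between the times $L/4$ and $L/2$. For the earlier part of $g$, the operator $j_E(f_+)$ factors out to the left. For the later part, the $T$-product of both currents does. So $f_+$ can be dropped, and then $g_+$ for the same reason.

\medskip
\emph{b) Splitting in angle.} Each $f_\tau$ has the form (\ref{f}) with $Z(x^0/E^2)$ replaced by $z_\tau(x^0/\tau)$, where the Schwartz seminorms of $z_\tau$ are uniformly bounded. By a smooth partition of unity in the direction of $\bk$, divide $f_\tau$ into $O(\tau)$ packets $f_{\tau\bn}$. Each is confined to angles $O(\tau^{-1/2})$ around a unit vector $\bn$.

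Put $x^\pm=x^0\pm\bn\bx$ and $\bk=k_\parallel\bn+{\bf b}/\sqrt\tau$ with ${\bf b}\perp\bn$. Then ${\bf b}$ is bounded, $d^3k=\tau^{-1}dk_\parallel d^2b$, and the phase is
$$
|\bk|x^0-\bk\bx=k_\parallel x^--\frac{{\bf b}\bx_\perp}{\sqrt\tau}
+\frac{{\bf b}^2}{|\bk|+k_\parallel}\,\frac{x^0}{\tau}.
$$
Integrate by parts in $k_\parallel$ and ${\bf b}$. The powers of $x^0/\tau$ produced by the last term are absorbed by $z_\tau$, and we get
\be
f_{\tau\bn}(x)=\tau^{-1}\,\Phi\big(x^+/\tau,\;x^-,\;\bx_\perp/\sqrt\tau\big),\label{packet}
\ee
with all Schwartz seminorms of $\Phi$ bounded uniformly in $E,\tau,\bn$.

The boost $x^\pm\to\tau^{\mp1/2}x^\pm$ turns (\ref{packet}) into a packet of size $\sqrt\tau$ in all four directions. The only component of the polarization which it enlarges is $v^0-\bn{\bf v}$, by the factor $\sqrt\tau\le E$. When $\nu=1$ this component is $O(\tau^{-1/2})$, so nothing is lost. A dilatation by $\sqrt\tau$ now gives $\tau^2$ from the volume and $\tau^{-3/2}$ from the dimension of the current. Therefore
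\be
j_E(f_{\tau\bn})=\nu\,\tau^{-1/2}\;U\,j_{E/\sqrt\tau}(\hat\Phi)\,U^{-1},\label{boost}
\ee
where $U$ is the unitary boost and the seminorms of $\hat\Phi$ are again bounded. Since $1\le E/\sqrt\tau\le E$, property (B) applies to these operators.

\medskip
\emph{c) The four point function.} Put $B=j_E(f_\tau)$ and consider
$$
B^\dagger B\,\Omega=\sum_{\bn_1,\bn_2}j_E(f_{\tau\bn_2})^\dagger\,j_E(f_{\tau\bn_1})\,\Omega .
$$
Up to negligible functions, the momenta in the packets satisfy $|k^0-|\bk||\le\ell/\tau$. For two such momenta at an angle $\vartheta$,
$$
(k_1-k_2)^2\le C\ell/\tau-2|\bk_1||\bk_2|(1-\cos\vartheta).
$$
The momentum $k_1-k_2$ of the state cannot be spacelike. So only pairs with $\vartheta^2=O(\ell/\tau)$ contribute, and their number is $O(\ell\tau)$ instead of $O(\tau^2)$.

For such a pair use the axis $\bn_1$ for both packets. Then $|{\bf b}|=O(\sqrt\ell)$, and (\ref{boost}) holds for both with the same $U$ and with seminorms bounded by powers of $\ell$. By (B) for four currents, the norm of each term is $\lesssim\nu^2/\tau$. Summing,
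\be
\|B\Omega\|^2\le\|B^\dagger B\,\Omega\|\lesssim\nu^2.\label{L4}
\ee
The same holds for $B'=j_E(g_{\tau'})$, with $\nu'$ in place of $\nu$.

\medskip
\emph{d) Locality.} By (\ref{packet}), up to a negligible function each packet is supported in the tube
$$
x^0\le-\tau,\qquad |x^-|\le\ell,\qquad |\bx_\perp|\le\ell\sqrt\tau .
$$
Take $x$ in a tube of $f_\tau$ with axis $\bn$, and $x'$ in a tube of $g_{\tau'}$ with axis $\bn'$, so that $\bn\bn'<-1/2$. By symmetry let $|x^0|\ge|x'^0|$. Since $\tau'\ge\ell^4$, at large $E$
$$
\bn\bx\le-|x^0|+\ell,\qquad \bn\bx'\ge\tfrac12(\tau'-\ell)-\ell\sqrt{\tau'}>0 .
$$
Hence $|\bx-\bx'|>|x^0|-\ell>|x^0-x'^0|$, and the tubes are spacelike separated. Thus $B,B^\dagger$ commute with $B',B'^\dagger$. The operator $O_E(h)$ is later than both, so the $T$-product becomes an ordinary product. The Schwarz inequality and (\ref{L4}) give
\begin{align}
\|BB'\Omega\|^2&=\langle B^\dagger B\,B'^\dagger B'\rangle
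\le\|B^\dagger B\,\Omega\|\,\|B'^\dagger B'\Omega\|\lesssim\nu^2\nu'^2,\nonumber\\
|\langle O_E(h)BB'\rangle|&\le\|O_E(h)\Omega\|\,\|BB'\Omega\|\lesssim\nu\nu'.\label{main}
\end{align}

\medskip
\emph{e) The terms with $f_0$ or $g_0$.} The functions $f_0,f_L,f_{2L}$ and $g_0,g_L,g_{2L}$ vanish at $|x^0|>8L$. By (\ref{f}) their seminorms are bounded by powers of $L$. A term built from two of them is therefore $\lesssim1$ by (B).

If $\tau\ge4L$, then $f_\tau$ is earlier than $g_0$ and $h$. By (B) and (\ref{L4}) the corresponding term obeys
$$
|\langle T\{O_E(h)j_E(g_0)\}\,B\rangle|\le\|T\{O_E(h)j_E(g_0)\}^\dagger\Omega\|\,\|B\Omega\|\lesssim\nu .
$$
The terms with $f_0$ and $g_{\tau'}$ are treated in the same way.

\medskip
There are $O(\ln^2E)$ terms in all, so $|S|\lesssim\nu\nu'$. Choosing first $\delta$ and then $\kappa$ small, we obtain (\ref{bound}).

Conservation of the currents was not used. They may be replaced by any two vector or scalar fields of dimension 3, with $\nu=1$ for a scalar.

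\section{The spectral representation without subtractions and the sum rule}

Let $v_1,v_2$ be orthonormal vectors orthogonal to $p$ and $p'$. Put $R=\varepsilon_{v_1v_2pp'}$, so that $R^2=(pp')^2-p^2p'^2\sim E^4$. Contraction of the indices $\mu,\alpha,\beta$ in (\ref{dec}) gives
\be
\begin{aligned}
T(v_1,p',v_2)&=R\,[(pp')H-p'^2H'],\\
T(v_1,v_2,p)&=R\,[p^2H-(pp')H'],\\
T(p,v_1,v_2)&=R\,[(qp)F_1+(p^2-pp')F_3+p^2H],\\
T(p',v_1,v_2)&=R\,[(qp')F_1+(pp'-p'^2)F_3+p'^2H'].
\end{aligned}\label{proj}
\ee
The vectors $p/E$ and $p'/E$ are bounded. By (\ref{bound}) with $\Delta=3$, the first two left-hand sides are $\prec E^3$ and the last two are $\prec E^2$. For $O=j_5$ the same bound gives $RD\prec E$. The products $pp'$, $qp$, $qp'$ all equal $q^2/2+O(1)$. Solving the two pairs of equations, we find
\be
H,\;H',\;D\prec E^{-1},\qquad F_1,\;F_3\prec E^{-2}.\label{ff}
\ee
The coefficients of the form factors in $K$ do not grow with $E$. Therefore the Ward identity (\ref{ward}) gives
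\be
W\equiv q^2F_1+\A=D-K\prec E^{-1}.\label{W}
\ee
In particular, for $\A\ne0$ the power in (\ref{bound}) is attained at $\nu=\nu'=1$.

These estimates are averages over the virtualities. For the imaginary parts the averaging can be removed. Let $X$ be any of $F_1,F_3,H,H',D,W$, and let $M\ge0$ be the lowest mass in the channel of $j_\alpha$. For $p^2,p'^2<M^2$, $s=E^2$ and a test function $\rho$ on $r>0$, put
$$
Y_s(p^2,p'^2)=\int dr\,\rho(r)\,\im X(sr,p^2,p'^2).
$$
The imaginary part is proportional to the Fourier transform of $\langle O\,T\{j_\alpha j_\beta\}\rangle$. Neither current alone can create a state from the vacuum at these momenta. Hence the $T$-product may be replaced here by either the retarded or the advanced commutator.

Smear in $q$ over cells of size $\sim1/E$; their number is a power of $E$. The two commutators give functions of $p-p'$ which are analytic in opposite tubes and coincide in a real ball of radius $\sim1/E$. Apply the edge-of-the-wedge theorem \cite{SW} in the variable $E(p-p')$. It continues them to a complex ball of radius $\sim1/E$, where by temperedness they are bounded by a fixed power of $E$. In this ball $p^2$ and $p'^2$ vary independently by amounts of order one. The Cauchy inequalities then give, on compact sets,
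$$
\|Y_s\|_{C^j}\le C_j\,s^N,\qquad N\ \mbox{independent of}\ j .
$$
On the other hand, (\ref{ff}) and (\ref{W}) give $|\int\chi Y_s\,dp^2dp'^2|\le Cs^{-1/2+\delta}\|\chi\|_{C^k}$ for some $k$. Take for $\chi$ a function of width $s^{-\lambda}$ with unit integral and vanishing moments of orders $1,\ldots,j-1$. By the Taylor formula,
$$
|Y_s|\le C_j\,\big(s^{-1/2+\delta+(k+2)\lambda}+s^{N-j\lambda}\big).
$$
Choose $\lambda$ small and then $j$ large. It follows that $Y_s=O(s^{-1/2+\delta})$ for every $\delta>0$, locally uniformly in $p^2,p'^2<M^2$.

Now take a smooth partition of unity $\sum_{n\ge0}\rho_n(t)=1$ on the cut. Here $\rho_0$ has compact support and covers the origin, and $\rho_n(t)=\rho(2^{-n}t)$ for $n\ge1$. By uniform boundedness, the last result means that for some $k$, all $n\ge1$ and any smooth $\varphi$,
\be
\Big|\int\rho_n\,\varphi\;\im X\,dt\Big|\le C\,2^{n(1/2+\delta)}
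\max_{i\le k}\;\sup_{t\in{\rm supp}\,\rho_n}|t^i\varphi^{(i)}(t)|.\label{dyadic}
\ee

Let $p^2,p'^2<0$. By (\ref{dyadic}) the series
\be
\hat X(z)=\frac1\pi\sum_n\int\frac{\rho_n(t)\,\im X(t)}{t-z}\,dt\label{dr}
\ee
converges, is polynomially bounded and has the same discontinuity as $X$. So $X-\hat X$ is a polynomial in $z$, of locally bounded degree and with coefficients continuous in the virtualities.

Put $z=sr+i0$ and average over $r$. The $n$-th term of (\ref{dr}) is then $O(2^{n(1/2+\delta)}/(s+2^n))$, whence $\hat X\prec E^{-1}$. Since also $X\prec E^{-1}$, the polynomial vanishes. Thus $X=\hat X$: \emph{all the form factors, and $W$, obey unsubtracted dispersion relations.}

Insert these relations into $\A=W(z)-zF_1(z)$ and use $\im W=t\,\im F_1$. The denominators cancel, and
\be
\pi\A=\sum_n\int\rho_n(t)\,\im F_1(t,p^2,p'^2)\,dt.\label{series}
\ee
If the theory has a mass gap, then $M>0$ and the cut starts at $t>0$. The edge-of-the-wedge argument then makes every term of (\ref{series}) continuous up to $p^2=0$, $p'^2=0$. The series converges uniformly by (\ref{dyadic}) with $X=W$, $\varphi=1/t$. So (\ref{series}) holds for one or two real photons as well.

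Finally, let $w$ be a Schwartz function with $w(0)=1$, and insert the factor $w(t/s)-1$ into (\ref{series}). The term $n=0$ becomes $O(1/s)$. For $n\ge1$ apply (\ref{dyadic}) with $X=W$ and $\varphi=[w(t/s)-1]/t$. The $n$-th term is $O\big(2^{-n(1/2-\delta)}\min(1,2^n/s)\big)$. Summation over $n$ gives the main result.

\medskip
\emph{Under the assumptions (A)--(C), for every Schwartz function $w$ with $w(0)=1$ and every $\delta>0$,}
\be
\int_0^\infty w(t/s)\,\im F_1(t,p^2,p'^2)\,dt=\pi\A+O(s^{-1/2+\delta}),\qquad s\to\infty.\label{result}
\ee
\emph{This holds locally uniformly for $p^2,p'^2<0$, and for $p^2,p'^2\le0$ if there is a mass gap.}

\medskip
The weight may be a smoothed step, which gives a finite energy sum rule, or the Borel weight $e^{-t/s}$. Terms concentrated at $t=0$ are included in the integral. A smooth cutoff is an average of sharp ones. Hence, whenever the integral in (\ref{sr0}) converges in the ordinary sense, it equals $\pi\A$.

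\section{The sum rule in the photon channel}

A second sum rule, with the dispersion integral taken in $p^2$, is known from the diagrams with one real photon \cite{HT,PT}. Let $p^2\sim E^2$ be large at fixed $q^2,p'^2<0$. Apply (\ref{bound}) with $j_\alpha$ in the role of $O$, and with $j_{\mu5}$ or $j_5$ in the role of one of the currents. This gives
$$
T(v_1,p',v_2)\prec E^2,\qquad T(v_1,v_2,p),\ T(p',v_1,v_2)\prec E^3,\qquad RD\prec E .
$$
The first two equations (\ref{proj}) yield $H\prec E^{-2}$ and $H'\prec E^{-1}$. The last of them and the Ward identity become
$$
(qp')F_1+(pp'-p'^2)F_3\prec E,\qquad q^2F_1+(p^2-p'^2)F_3\prec E^0 .
$$
The determinant of this system is of order $E^4$, so $F_1\prec E^{-1}$ and $F_3\prec E^{-2}$. Then (\ref{ward}) can be written as
$$
p^2(F_3+H)+\A=D-q^2F_1+p'^2(F_3-H')\prec E^{-1}.
$$
This is the analogue of (\ref{W}). The analytic properties used above are symmetric in the three invariants, so the argument of Section 4 applies unchanged:
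\be
\int_0^\infty w(t/s)\,\im(F_3+H)\big|_{p^2=t}\,dt=\pi\A+O(s^{-1/2+\delta}).\label{vector}
\ee

\section{The sum rule and the hadronic states}

Intermediate states of spin 0 contribute to $\im D$ but not to $\im K$, and those of spin 1 do the opposite. For massive quarks (\ref{ward}) and (\ref{result}) give
\be
\int\frac{dt}{t}\,\im D-\int\frac{dt}{t}\,\im K=2\alpha N_c\sum_i c_ie_i^2 .
\ee
By (\ref{dyadic}) the pseudoscalar and the axial-vector contributions converge separately when the cutoff is smooth. For two real photons $K=0$, and the pseudoscalar states alone carry the anomaly. This is the relation on which the calculation of the $\pi^0$ width in \cite{IO} rests. For one virtual photon, (\ref{result}) proves that all corrections to the one-loop spectral density integrate to zero, as was supposed in \cite{KOT}.

In \cite{Ioffe} the failure of the $\eta$ pole to reproduce the width of $\eta\to2\gamma$ was tentatively attributed to nonperturbative effects. It was also suggested that the integrated form of the 't Hooft condition is the more reliable one. Eq.(\ref{result}) confirms this suggestion for the octet current at the physical strange quark mass. Instantons and $\eta\eta'$ mixing can move spectral weight from one state to another, but they cannot change the total.

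The singlet channel is different. The current still has dimension 3 up to logarithms, so $F_1,F_3,H,H'$ obey (\ref{ff}) and need no subtractions at spacelike virtualities. But its divergence contains the operator $G\tilde G$ of dimension 4, and (\ref{bound}) gives only $D\prec E^0$. One subtraction in $D$ therefore suffices there, as was assumed in \cite{KKOT} for one real photon. The bound does not show that $D$ vanishes at infinity, and (\ref{result}) is not proved here for the singlet current.

\section{Summary}

The vertex function at fixed virtualities was bounded at high energy by means of locality, positivity and the short distance scaling of correlators of at most four fields. The bound excludes subtractions in the dispersion relations for the nonsinglet AVV form factors. The anomaly sum rules in the axial and photon channels therefore hold for the exact spectral densities, in the finite energy forms (\ref{result}) and (\ref{vector}).

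For QCD the result rests on the standard properties (A)--(C), which are assumed rather than constructed. The constant in the remainder was not computed, and its exponent is not claimed to be optimal: the triangle diagram gives $1/s$ up to a logarithm. The singlet sum rule remains open.

\end{document}
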